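\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\zb}{\overline{z}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ed}{\mathrm{d}}
\newcommand{\dv}{\mathrm{d}^{\ast}}
\newcommand{\D}{\nabla}
\newcommand{\Nn}{\mathcal{N}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{A short proof of Sharp's theorem on critical $\db$ problems in one complex dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sharp proved that a small square integrable unitary connection on the disc has a holomorphic frame uniformly close to $U(m)$, provided the co-exact part of the connection form is small in $L^{2,1}$. We give a short elementary proof, with estimates on the whole disc. Wirtinger's inequality on circles shows that a bounded holomorphic section over the plane has almost constant length, and the Fredholm alternative then produces the frame. No Coulomb gauge or Hardy space estimate is needed. The same argument gives the Lipschitz estimate for weakly harmonic maps in two dimensions.
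\end{abstract}

\section{Introduction}

A unitary connection on the trivial bundle $D\times\C^m$ over the unit disc $D\subset\C$ is given by a one-form $\om=\om^x\ed x+\om^y\ed y$ with values in the skew-Hermitian matrices $u(m)$. A \emph{holomorphic frame} for it is a map $S:D\to GL(m,\C)$ with
\begin{equation}\label{eqn S}
\db S=-\om^{\zb}S,\qquad\text{where}\quad \om^{\zb}=\tfrac12(\om^x+i\om^y)\,\ed\zb .
\end{equation}
For smooth $\om$ such frames exist locally, by a theorem of Koszul and Malgrange \cite{KM}. For $\om\in L^2$ the equation is critical, and there may be no frame which is bounded together with its inverse \cite[Section 4]{sharp}. Sharp \cite[Theorem 2.1]{sharp} showed that there is one if $\om=\ed a+\dv b$ is small in $L^2$ and $\D b$ is small in the Lorentz space $L^{2,1}$. From this he deduced that $L^2$ solutions of $\db\alpha=-\om^{\zb}\alpha$ are locally bounded, and recovered H\'elein's regularity theorem for harmonic maps \cite{helein}.

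The proof in \cite{sharp}, which is the only one we know of, belongs to the gauge theoretic approach of Uhlenbeck \cite{uhlenbeck}, H\'elein \cite{helein} and Rivi\`ere \cite{riviere}. It has three ingredients. First, $\ed a$ is put into Coulomb gauge by minimising an energy over $W^{1,2}(D,U(m))$; compare \cite{schikorra}. Second, the new connection form is shown to lie in $L^{2,1}$, using the Hardy space estimates of \cite{clms,FS} and the embedding $W^{1,1}\hookrightarrow L^{2,1}$. Third, H\'elein's existence theorem for connections that are small in $L^{2,1}$ is applied.

We use none of the three. We extend $\om$ to the plane, smooth it, and look at the length of a single bounded solution $s:\C\to\C^m$ of $\db s=-\om^{\zb}s$. In polar coordinates about any point, with $\om=\om^r\ed r+\om^\theta\ed\theta$, the equation gives
$$\tfrac r2\,\partial_r|s|^2=\im\big(s^*s_\theta+s^*\om^\theta s\big).$$
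Integrating this, and using Wirtinger's inequality on each circle, shows that $|s|^2$ differs from its value at infinity by at most a small multiple of $\sup|s|^2$. Both sides of this estimate are quadratic in $s$, so the error can be absorbed at once. The estimate then does all the work: it gives uniqueness, hence existence by the Fredholm alternative, and it says that the resulting frame is almost unitary.

The individual devices are old. The use of Wirtinger's inequality on circles comes from the classical proof of Wente's $L^\infty$ inequality; see \cite{wente}, \cite{BC} and \cite[Theorem 3.1.2]{helein}. Solving a $\db$ equation with the Cauchy transform and the Fredholm alternative is standard in the theory of generalised analytic functions \cite{vekua}. Berndtsson and Rosay \cite{BR} control the lengths of the sections in a normalised holomorphic frame when the curvature is dominated by the Laplacian of a bounded function; see also \cite{DGX}. That hypothesis is not available here, where the curvature is only a distribution. For quaternionic line bundles with $L^2$ potentials, Ogilvie and Schmidt \cite{OS} bound holomorphic sections by means of Wente's inequality. Our contribution is the observation that, in any rank, the argument on circles applies to $|s|^2$ in the given gauge and closes up by itself.

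\section{Results}

Vectors and matrices carry the inner product $\langle X,Y\rangle=\tr(X^*Y)$ and its norm $|\cdot|$, and $|\om|^2=|\om^x|^2+|\om^y|^2$. Subscripts $x,y,r,\theta,z,\zb$ denote derivatives. Constants $C$ depend only on $m$ unless we say otherwise. We use
$$\|f\|_{L^{2,1}}=\int_0^\infty\big|\{|f|>t\}\big|^{1/2}\,\ed t .$$

Following \cite{sharp}, a form $\om\in L^2(D,u(m)\otimes\wedge^1T^*\R^2)$ is said to satisfy \emph{condition $\dagger_\eps$} if $\om=\ed a+\dv b$ for a function $a\in W^{1,2}(D)$ and a two-form $b\in W^{1,2}_0(D)$ with
$$\|\om\|_{L^2(D)}+\|\D b\|_{L^{2,1}(D)}\le\eps .$$
Passing to skew-Hermitian parts, we may assume that $a$ and $b$ take values in $u(m)$.

\begin{theorem}\label{main}
There are $\eps_0>0$ and $C<\infty$, depending only on $m$, with the following property. If $\om$ satisfies condition $\dagger_\eps$ with $\eps\le\eps_0$, then \eqref{eqn S} has a solution $S\in L^\infty\cap W^{1,2}(D,GL(m,\C))$ with
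$$\|\dist(S,U(m))\|_{L^\infty(D)}\le C\eps\le\tfrac13
\qquad\text{and}\qquad
\|\D S\|_{L^2(D)}\le C\|\om\|_{L^2(D)} .$$
\end{theorem}

This contains \cite[Theorem 2.1]{sharp}, where the gradient is estimated on relatively compact subsets of $D$. For completeness we include the interior estimates of \cite[Corollary 2.2]{sharp}, identifying a $(1,0)$-form with its coefficient.

\begin{cor}\label{cor}
Let $\om$ satisfy condition $\dagger_{\eps_0}$ and let $\alpha\in L^2(D,\C^m)$ be a weak solution of $\db\alpha=-\om^{\zb}\alpha$. Then for each open $U\subset\subset D$,
$$\|\alpha\|_{L^\infty(U)}+\|\D\alpha\|_{L^2(U)}\le C(m,U)\,\|\alpha\|_{L^1(D)} .$$
\end{cor}

The proof of Theorem \ref{main} is in Section \ref{sec proof}. It uses two elementary inequalities, which are proved in Section \ref{sec tools}, and the textbook facts listed there.

\section{Proof of the interior estimates, Corollary \ref{cor}}\label{sec cor}

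This deduction is Sharp's. The frame $S$ takes values in a compact subset of $GL(m,\C)$, so $S^{-1}\in L^\infty\cap W^{1,2}$ and $\db(S^{-1})=S^{-1}\om^{\zb}$. Hence $\db(S^{-1}\alpha)=0$. The product rule here is justified by mollifying $S^{-1}$, since $\alpha\in L^2$ and $\db\alpha\in L^1$. By Weyl's lemma $h=S^{-1}\alpha$ is holomorphic, so
$$\|h\|_{C^1(\overline U)}\le C(U)\|h\|_{L^1(D)}\le C(m,U)\|\alpha\|_{L^1(D)} .$$
Both estimates now follow from $\alpha=Sh$. \qed

\section{Proof of the existence of the frame, Theorem \ref{main}}\label{sec proof}

The Lorentz norm enters only through the quantity
$$K(\beta)=\sup_{p\in\C}\int_\C\frac{|\beta(z)|}{|z-p|}\,\ed x\,\ed y .$$
In the first two subsections we work on the whole plane and write $\|\cdot\|_2$ for the norm of $L^2(\C)$. There we assume that $\om=\ed a+\beta$, where the function $a$ and the one-form $\beta$ are smooth, compactly supported and $u(m)$-valued, and that
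\begin{equation}\label{small}
\delta:=2\big(\|\D a\|_2+\|\beta\|_2\big)^2+K(\beta)\le\tfrac12 .
\end{equation}

\subsection{Holomorphic sections have almost constant length}

\begin{lemma}\label{key}
Let $s:\C\to\C^m$ be a bounded smooth solution of $\db s=-\om^{\zb}s$. Then $s$ has a limit $v$ at infinity, and
$$\sup_\C\big||s|^2-|v|^2\big|\le2\delta|v|^2,\qquad \|\D s\|_2\le2\|\om\|_2|v| .$$
\end{lemma}

\begin{proof}
Put $M=\sup|s|$. Near infinity $s$ is bounded and holomorphic, so it has a limit $v$, and $\D s=O(|z|^{-2})$. By Stokes' theorem the form
$$\big(|\D s|^2-|s_x+is_y|^2\big)\,\ed x\wedge\ed y=\ed\,\im(s^*\ed s)$$
therefore has integral zero. Since $s_x+is_y=-(\om^x+i\om^y)s$, we get
\begin{equation}\label{energy}
\|\D s\|_2\le\sqrt2\,M\|\om\|_2 .
\end{equation}

Fix $p\in\C$, and write $z=p+re^{i\theta}$ and $\om=\om^r\ed r+\om^\theta\ed\theta$. The equation says that $\ed s+\om s$ is a multiple of $\ed z=e^{i\theta}(\ed r+ir\,\ed\theta)$, that is,
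$$s_\theta+\om^\theta s=ir\,(s_r+\om^rs).$$
Multiply on the left by $s^*$ and take imaginary parts. As $\om^r$ is skew-Hermitian, $s^*\om^rs$ is purely imaginary, and the right hand side becomes $\frac r2\partial_r|s|^2$. Integrating against $\ed\theta\,\ed r/r$ gives
\begin{equation}\label{identity}
\pi\big(|v|^2-|s(p)|^2\big)=\im\int_0^\infty\!\!\int_0^{2\pi}\big(s^*s_\theta+s^*\om^\theta s\big)\,\ed\theta\,\frac{\ed r}r .
\end{equation}
Since $\om^\theta=a_\theta+\beta^\theta$, the integrand equals
$$\langle s,s_\theta\rangle+\langle ss^*,a_\theta\rangle+s^*\beta^\theta s .$$
By Wirtinger's inequality (Lemma \ref{circles}), a term $\langle f,g_\theta\rangle$ contributes at most $\|\D f\|_2\|\D g\|_2$ in absolute value. The last term contributes at most $M^2K(\beta)$, because $|\beta^\theta|\le r|\beta|$. Using $|\D(ss^*)|\le2M|\D s|$, and then \eqref{energy} and $2+2\sqrt2<2\pi$, we obtain
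\begin{equation}\label{absorb}
\big||s(p)|^2-|v|^2\big|\le\frac1\pi\Big(\|\D s\|_2^2+2M\|\D s\|_2\|\D a\|_2+M^2K(\beta)\Big)\le\delta M^2 .
\end{equation}
As $p$ is arbitrary, $M^2\le|v|^2+\frac12M^2$, so $M^2\le2|v|^2$. Substituting this in \eqref{absorb} and \eqref{energy} proves the lemma.
\end{proof}

\subsection{The frame for a smooth connection}\label{sec smooth}

Let $A=\frac12(\om^x+i\om^y)$. On the Banach space of bounded continuous maps $\C\to\C^m$ define
$$Ts=\frac1{\pi z}*(As).$$
The kernel is locally integrable, and $A$ is bounded with compact support. So the maps $Ts$ with $\sup|s|\le1$ are equicontinuous and bounded by $C(A)/(1+|z|)$. By the Arzel\`a--Ascoli theorem, $T$ is compact.

Suppose that $s+Ts$ equals a constant $v\in\C^m$. Then $s\to v$ at infinity and $s_{\zb}=-As$ weakly. Thus $s$ is smooth and Lemma \ref{key} applies. In particular $v=0$ forces $s=0$. Hence $I+T$ is injective, and by the Fredholm alternative it is invertible.

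Define a matrix-valued map $S$ by $Sv=(I+T)^{-1}v$ for constant $v\in\C^m$. It is smooth and solves \eqref{eqn S}. Lemma \ref{key} gives $|v^*(S^*S-I)v|\le2\delta|v|^2$ and $\|\D(Sv)\|_2\le2\|\om\|_2|v|$ for every $v$. Since $S^*S-I$ is Hermitian, it follows that
\begin{equation}\label{bounds}
\sup_\C|S^*S-I|\le2\sqrt m\,\delta,\qquad\|\D S\|_2\le2\sqrt m\,\|\om\|_2 .
\end{equation}

\subsection{Passing to the limit}\label{sec limit}

Now let $\om=\ed a+\dv b$ satisfy condition $\dagger_\eps$ on $D$, with $\eps\le\eps_0\le1$. Since $b\in W_0^{1,2}$, the two summands are orthogonal in $L^2(D)$, so each has norm at most $\|\om\|_{L^2(D)}$. Subtract from $a$ its mean, and extend it to a compactly supported map in $W^{1,2}(\C,u(m))$. Let $\beta$ be $\dv b$ extended by zero. By Poincar\'e's inequality and Lemma \ref{lorentz},
$$\|\D a\|_2+\|\beta\|_2\le C\|\om\|_{L^2(D)}\le C\eps,\qquad K(\beta)\le2\sqrt\pi\,\eps .$$

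Let $a_k$ and $\beta_k$ be mollifications of $a$ and $\beta$ by non-negative, compactly supported kernels. They obey the same bounds, because mollification averages translates and the norms $\|\cdot\|_2$ and $K$ are translation invariant. If $\eps_0$ is small, each $\om_k=\ed a_k+\beta_k$ therefore satisfies \eqref{small} with $\delta\le C\eps$. By \eqref{bounds} there are smooth maps $S_k$ with
$$\db S_k=-\om_k^{\zb}S_k,\qquad\sup_\C|S_k^*S_k-I|\le C\eps,\qquad\|\D S_k\|_2\le C\|\om\|_{L^2(D)} .$$
A subsequence converges to some $S$ weakly in $W^{1,2}(D)$, strongly in $L^2(D)$ and almost everywhere, and $S$ inherits both bounds on $D$. As $\om_k\to\om$ in $L^2(D)$, we have $\om_k^{\zb}S_k\to\om^{\zb}S$ in $L^1(D)$, so $S$ solves \eqref{eqn S}.

Finally, each singular value $\sigma$ of $S$ satisfies $|\sigma-1|\le|\sigma^2-1|$. By the polar decomposition,
$$\dist(S,U(m))\le|S^*S-I|\le C\eps\quad\text{almost everywhere.}$$
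For small $\eps_0$ this is at most $\frac13$, and in particular $S$ is invertible. \qed

\section{Further remarks}

The proof works for any $u(m)$-valued splitting $\om=\ed a+\beta$ with $\|\D a\|_{L^2}+\|\beta\|_{L^2}+K(\beta)$ small. The form $\beta$ need not be co-exact, provided $\|\om\|_{L^2}$ is replaced by $\|\D a\|_{L^2}+\|\beta\|_{L^2}$ in the gradient estimate. In the counterexample of \cite[Section 4]{sharp} one has $a=0$, and $|\beta|$ is a multiple of $1/(r\log(e/r))$. The integral defining $K(\beta)$ then just fails to converge at the origin.

\subsection{Harmonic maps}

In \cite{sharp} the Hardy space estimate is used a second time, to verify condition $\dagger_\eps$ for harmonic maps. Identity \eqref{identity} makes this unnecessary too. For other elementary approaches to the regularity of harmonic maps, see \cite{CWY,difratta}.

\begin{theorem}[H\'elein]
Let $\Nn\subset\R^m$ be a closed $C^2$ submanifold. There is $\eta=\eta(\Nn)>0$ such that every weakly harmonic $u\in W^{1,2}(D,\Nn)$ with $\|\D u\|_{L^2(D)}\le\eta$ satisfies
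$$\|\D u\|_{L^\infty(U)}\le C(m,U)\|\D u\|_{L^1(D)}\qquad\text{for each open }U\subset\subset D .$$
\end{theorem}

\begin{proof}
Let $P(z)$ be the orthogonal projection onto $T_{u(z)}\Nn$, so that $|\D P|\le C(\Nn)|\D u|$. For $j,l\in\{x,y\}$ the vector $P_ju_l$ is the second fundamental form evaluated on $(u_j,u_l)$. It is therefore normal, and symmetric in $j,l$. The harmonic map equation $\Delta u=P_xu_x+P_yu_y$ thus reads $u_{z\zb}=P_{\zb}u_z$. Since $Pu_z=u_z$ and $PP_{\zb}u_z=0$, this is
$$\db u_z=-\om^{\zb}u_z,\qquad\om=[P,\ed P],$$
with $\om$ skew-symmetric, as in \cite{riviere,sharp}.

Extend $P$ across $\partial D$ by reflection, and use a cut-off to interpolate to its mean value over $D$. Then mollify. This gives smooth symmetric matrices $Q$, constant outside a compact set, with $|Q|\le\sqrt m$ and $\|\D Q\|_2\le C(\Nn)\eta$. The forms $[Q,\ed Q]$ are skew-symmetric, have compact support, and converge to $\om$ in $L^2(D)$.

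For such a form, \eqref{energy} and \eqref{identity} hold unchanged. Moreover
$$s^*[Q,Q_\theta]s=\big\langle[Q,ss^*],Q_\theta\big\rangle,\qquad\big\|\D[Q,ss^*]\big\|_2\le CM^2\|\D Q\|_2 ,$$
where the inequality uses \eqref{energy}. By Lemma \ref{circles}, the left hand side of \eqref{absorb} is at most $C\|\D Q\|_2^2M^2$. So for small $\eta$ the conclusion of Lemma \ref{key} holds with $\delta=C(\Nn)\eta^2$. Section \ref{sec smooth} and the limit taken in Section \ref{sec limit} now give a holomorphic frame $S\in W^{1,2}(D)$ for $\om$ with $\dist(S,U(m))\le\frac13$. The argument of Section \ref{sec cor}, applied to $\alpha=u_z$, finishes the proof.
\end{proof}

\section{Two inequalities and some standard facts}\label{sec tools}

The first inequality is the computation behind Wente's $L^\infty$ estimate \cite{wente,BC}.

\begin{lemma}\label{circles}
Let $f,g$ be smooth maps from $\C$ to a finite dimensional Hermitian space, with $\D f,\D g\in L^2(\C)$. In polar coordinates about any point,
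$$\int_0^\infty\bigg|\int_0^{2\pi}\langle f,g_\theta\rangle\,\ed\theta\bigg|\,\frac{\ed r}r\le\|\D f\|_2\|\D g\|_2 .$$
\end{lemma}

\begin{proof}
The inner integral is unchanged when we subtract from $f$ its mean $c(r)$ over the circle. Wirtinger's inequality $\int_0^{2\pi}|f-c(r)|^2\ed\theta\le\int_0^{2\pi}|f_\theta|^2\ed\theta$ then bounds it by $\|f_\theta\|_{L^2(0,2\pi)}\|g_\theta\|_{L^2(0,2\pi)}$. Now use $|f_\theta|\le r|\D f|$, $|g_\theta|\le r|\D g|$ and the Cauchy--Schwarz inequality in $r$.
\end{proof}

The second is the usual pairing of $L^{2,1}$ with $1/|z|$.

\begin{lemma}\label{lorentz}
$K(\beta)\le2\sqrt\pi\,\|\beta\|_{L^{2,1}(\C)}$.
\end{lemma}

\begin{proof}
Among sets $E$ of given area, $\int_E|z-p|^{-1}$ is largest for the disc centred at $p$, where it equals $2\sqrt{\pi|E|}$. Apply this to $E=\{|\beta|>t\}$ and integrate over $t>0$.
\end{proof}

Apart from calculus and the Arzel\`a--Ascoli theorem, the proof of Theorem \ref{main} used only the following.
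\begin{itemize}
\item The function $1/(\pi z)$ is a fundamental solution of $\partial/\partial\zb$. If $f\in L^2_{loc}$ and $f_{\zb}\in W^{k,2}_{loc}$, then $f\in W^{k+1,2}_{loc}$. Hence continuous weak solutions of $s_{\zb}=-As$ are smooth when $A$ is.
\item If $T$ is a compact operator on a Banach space and $I+T$ is injective, then $I+T$ is invertible.
\item A function $a\in W^{1,2}(D)$ of mean zero has a compactly supported extension to $\C$ with $\|a\|_{W^{1,2}(\C)}\le C\|\D a\|_{L^2(D)}$. A bounded sequence in $W^{1,2}(D)$ has a subsequence converging weakly in $W^{1,2}(D)$, strongly in $L^2(D)$ and almost everywhere.
\end{itemize}

\end{document}
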